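# On Building and Breaking Barriers of Unit Disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of disks is a barrier between two points of the plane if every curve joining the points meets one of the disks. We prove that it is strongly NP-complete to decide whether a family of unit disks contains $k$ disjoint barriers, even if all centers are arbitrarily close to the boundary of a square. The fewest unit disks that form $k$ disjoint barriers is NP-hard to approximate within $n^{1-\gamma}$ for every $\gamma>0$, where $n$ is the number of disks. We also prove that it is NP-hard to find the least total shrinkage that opens a passage through a family of unit disks. This was previously known only for disks of different radii. All three problems are solvable in polynomial time when the barriers run across a strip instead of around a point.

## 1 Introduction

A site can be guarded by surrounding it with sensors, each of which watches a disk. If the sensors can be divided into several groups that each surround the site, the groups can work in shifts, and the batteries last longer. The strength of a deployment can also be measured by how much the sensing ranges must decay before an intruder can slip through. Both questions are well understood for an *open belt*, where the sensors block a strip bounded by two walls. This paper treats the *closed belt*, where they have to encircle a point.

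**Problem Formulation.** The input is a family $\mathcal D$ of open unit disks with rational centers, and two rational points $s$ and $t$ that lie in no disk. A subfamily is a *barrier* if every curve from $s$ to $t$ meets one of its disks. Barriers are *disjoint* if no disk belongs to two of them; disks of different barriers may overlap in the plane. We consider three problems.

- *Barrier packing:* given $k$, decide whether $\mathcal D$ contains $k$ disjoint barriers.
- *Minimum $k$-barrier:* given $k$ and a family that contains $k$ disjoint barriers, find $k$ disjoint barriers with the fewest disks in total.
- *Barrier shrinkage:* given $C$, decide whether the radii can be decreased, by amounts that sum to at most $C$, so that $\mathcal D$ is no longer a barrier.

In an open belt, a barrier is a path between the two walls in the intersection graph of the disks. Kumar, Lai, and Arora [9] used this observation to apply Menger's theorem, and Kumar, Lai, Posner, and Sinha [10] obtained optimal schedules for the sensors. The first two problems thus become maximum flow and minimum cost flow.

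In a closed belt, a barrier is a cycle that goes around one of the two points, and Menger's theorem does not apply; see the discussion in [1]. A single smallest barrier can be found in polynomial time [2]. As far as we know, the complexity of packing barriers of unit disks in a closed belt has been open.

Barrier shrinkage was introduced, for unit disks, by Cabello, Jain, Lubiw, and Mondal [3], who gave an approximation scheme for open belts. Niu, Liang, Jia, and Zhang [11] recently gave an exact polynomial time algorithm for that case. For two points in the plane, Cabello and Colin de Verdière [1] proved weak NP-hardness using disks of three different radii. This leaves the case of unit disks in the plane.

**Contribution and Related Work.** Our main result is that barrier packing is strongly NP-complete (Theorem 1). It follows that minimum $k$-barrier has essentially no nontrivial approximation (Theorem 2).

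We reduce from a word problem for permutations, which Garey, Johnson, Miller, and Papadimitriou [6] introduced to prove that coloring circular arcs is hard. As in their proof, $k$ objects travel around a closed curve, may be exchanged at certain places, and must return to where they began.

The difficulty with unit disks is to prevent all other exchanges. When two chains of disks cross, the intersection graph has edges between them, and a barrier could use such an edge to change chains. We keep these edges and show that they cannot be used when $k$ barriers are present at once. The disks come in clusters of $k$, and the centroids of consecutive clusters are at distance almost $2$. If $k$ vectors of length less than $2$ have an average of length almost $2$, they are all nearly equal. The barriers therefore advance in parallel, however the chains are braided.

We also show that barrier shrinkage is NP-hard for unit disks (Theorem 3). The plan of this second reduction, a chain of two-way choices inside nested walls, is due to Cabello and Colin de Verdière [1]. They use a smaller disk to keep the two sides of each choice apart. We omit that disk, and use a matching argument to show that mixing the two sides is too expensive.

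**Organization.** Section 2 describes barriers in terms of cycles. Section 3 treats barrier packing and minimum $k$-barrier, and Section 4 treats barrier shrinkage. Section 5 states what remains open.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. A *ring* is a cycle in the intersection graph of a family of disks. Its *polygon* is the closed curve that joins the centers of consecutive disks by line segments. The polygon lies in the union of the disks of the ring. A ring is *essential* if its polygon has different winding numbers about $s$ and $t$.

Separation is certified by such cycles in [7] and [2]. We include a proof of the form that we need.

**Lemma 1.** *A finite family of open disks, none containing $s$ or $t$, is a barrier if and only if it contains an essential ring.*

*Proof.* The winding number of a polygon is constant along any curve that avoids it. Hence an essential ring is a barrier.

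Conversely, let $U$ be the union of the disks of a barrier. Its complement is closed and semialgebraic. It therefore has finitely many components, each path-connected, and only one of them is unbounded. The points $s$ and $t$ lie in different components, so we may assume that the component $K$ of $s$ is compact.

Take a sufficiently fine grid, and consider the union of the closed grid squares that meet $K$. Its oriented boundary lies in $U$, and has total winding number $1$ about $s$ and $0$ about $t$. So some closed curve in $U$ has different winding numbers about the two points.

Cut this curve into arcs that each lie in one disk. Disks are convex, and the union of two intersecting disks is star-shaped. The curve is therefore homotopic in $U$ to the closed polygonal walk through the centers of these disks. This walk decomposes into polygons of rings and segments traversed back and forth. Winding numbers add, so one of the rings is essential. ∎

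For $X\subseteq[k]$, let $S_X$ be the group of permutations of $[k]$ that fix every element outside $X$. We use the following two NP-complete problems.

- *Word problem for products of symmetric groups* [6]. Given sets $X_1,\dots,X_m\subseteq[k]$ and a permutation $\pi$ of $[k]$, decide whether $\pi=\sigma_m\circ\dots\circ\sigma_1$ for some $\sigma_r\in S_{X_r}$, $r\in[m]$.
- *Partition* [5]. Given positive integers $a_1,\dots,a_n$, decide whether $\sum_i\alpha_ia_i=0$ for some signs $\alpha_i\in\{-1,1\}$.

## 3 Packing Barriers

Fix a rational $\varepsilon$ with $0<\varepsilon\le 1/10$. Let $X_1,\dots,X_m,\pi$ be an instance of the word problem. Set

$$
\delta=\frac1{\lceil 2k/\varepsilon\rceil},\qquad
\eta=\frac{\delta^2}{100k},\qquad
T=\frac{k\delta}{\eta},\qquad
N=(m+1)(T+1),\qquad L=4N .
$$

Note that $T=100k^2/\delta$ is an integer and that $L=O(mk^3/\varepsilon)$.

We first describe a motion of $k$ *markers* in the small square $[0,k\delta]^2$. It lasts $L$ steps, and $z_i(j)$ denotes the position of marker $i$ at time $j\in\{0,\dots,L\}$. Marker $i$ starts at $(i\delta,0)$. A *leg* is a sequence of $T$ steps in which each marker either rests or moves at constant speed along a horizontal or vertical segment.

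The motion begins with phases $1,\dots,m$. In phase $r$ the markers outside $X_r$ rest, and the markers $i\in X_r$ simultaneously do the following.

1. In one leg, they rise from $(i\delta,0)$ to $(i\delta,\delta)$.
2. In one leg, they slide to the common point $(0,\delta)$.
3. They rest there for one step, which we call the *pause* of the phase.
4. In two legs, they return the way they came.

After phase $m$ there are three more legs. In these, each marker $i$ rises to $(i\delta,i\delta)$, slides to $(\pi^{-1}(i)\delta,\,i\delta)$, and descends to $(\pi^{-1}(i)\delta,\,0)$. So far we have used $m(4T+1)+3T\le L$ steps, and all markers rest in the remaining ones.

The motion has four properties.

- (a) $|z_i(j)|\le\varepsilon$.
- (b) $|z_i(j+1)-z_i(j)|\le\eta$.
- (c) If $j<L$, $i\ne i'$, and $|z_i(j)-z_{i'}(j)|<\delta$, then the step from $j$ to $j+1$ belongs to a phase $r$ with $i,i'\in X_r$.
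- (d) $z_i(L)=z_{\pi^{-1}(i)}(0)$.

Properties (a), (b), and (d) are immediate. For (c), observe that during a vertical leg any two markers differ by at least $\delta$ in their first coordinates. The same holds for any two markers resting on the horizontal axis. While the markers of $X_r$ slide or pause, they are at height $\delta$ above all the others. In the last horizontal leg, any two markers differ by at least $\delta$ in height.

We now place the disks. Let $Q$ be the boundary of an axis-parallel square of side $N(2-2\eta)$ with a corner at the origin. Let $q_0,q_1,\dots,q_L=q_0$ be equally spaced points along $Q$, starting at that corner. Thus

$$q_{j+1}-q_j=(2-2\eta)u_j$$

for an axis-parallel unit vector $u_j$. For $0\le j\le L$ and $i\in[k]$, let $D_{j,i}$ be the unit disk centered at $q_j+z_i(j)$. In accordance with (d), we identify $D_{L,i}$ with $D_{0,\pi^{-1}(i)}$. No other disks are identified, even if their centers coincide.

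The $k$ disks with first index $j$ form *layer* $j$, and layers are numbered modulo $L$. The family $\mathcal D$ consists of these $kL$ disks. We put $s$ at distance $2$ above the midpoint of the bottom side of $Q$, and $t$ at distance $2$ below it. By (a), neither point lies in a disk.

### 3.1 The Barriers Advance in Parallel

**Lemma 2.** *For every $j$, a barrier in $\mathcal D$ contains two intersecting disks from layers $j$ and $j+1$. Conversely, a set with one disk from each layer, in which the disks from consecutive layers intersect, is a barrier.*

*Proof.* If layers $j$ and $j'$ are neither equal nor consecutive, then $|q_j-q_{j'}|\ge\sqrt2\,(2-2\eta)>2+2\varepsilon$. So no disk of one intersects a disk of the other.

Given a ring, move each vertex $q_j+z_i(j)$ of its polygon straight to $q_j$. The polygon stays within distance $\varepsilon$ of $Q$, so it never meets $s$ or $t$. It ends as a closed walk along $Q$.

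This walk has winding number $0$ about $t$. If it omits a segment $q_jq_{j+1}$, it also has winding number $0$ about $s$. If it goes once around $Q$, its winding number about $s$ is $\pm1$. Both claims now follow from Lemma 1. ∎

The next lemma is the heart of the reduction.

**Lemma 3.** *Let $0\le j<L$, and let $\mu$ be a permutation of $[k]$ such that $D_{j,i}$ intersects $D_{j+1,\mu(i)}$ for every $i$. If the step from $j$ to $j+1$ belongs to phase $r$, then $\mu\in S_{X_r}$. If it belongs to no phase, then $\mu$ is the identity.*

*Proof.* Put $w_i=z_{\mu(i)}(j+1)-z_i(j)$. The centers of $D_{j,i}$ and $D_{j+1,\mu(i)}$ differ by $(2-2\eta)u_j+w_i$, and this vector has length less than $2$. Hence

$$
|w_i|^2+2(2-2\eta)\langle u_j,w_i\rangle<4-(2-2\eta)^2\le 8\eta. \tag{1}
$$

Since $\mu$ is a permutation,

$$\sum_i w_i=\sum_i\bigl(z_i(j+1)-z_i(j)\bigr).$$

By (b), this vector has length at most $k\eta$. Summing (1) over $i$ gives

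$$
\sum_i|w_i|^2<8k\eta+4k\eta=\frac{12}{100}\,\delta^2 .
$$

Thus $|w_i|<\delta/2$ for every $i$. Using (b) again,

$$|z_{\mu(i)}(j)-z_i(j)|<\delta/2+\eta<\delta .$$

By (c), $\mu(i)\ne i$ is possible only if the step belongs to a phase $r$ with $i\in X_r$. ∎

Suppose that $\mathcal D$ contains $k$ disjoint barriers. By Lemma 2, each of them has a disk in every layer. A layer has only $k$ disks, so each barrier has exactly one disk in every layer, and every disk is used. By Lemma 2 again, the disks of a barrier in consecutive layers intersect.

Define the permutation $\mu_j$ by requiring that $D_{j,i}$ and $D_{j+1,\mu_j(i)}$ belong to the same barrier. The barrier that contains $D_{0,i}$ returns to that same disk after $L$ steps, and $D_{0,i}=D_{L,\pi(i)}$. Therefore

$$\mu_{L-1}\circ\dots\circ\mu_0=\pi .$$

Let $\sigma_r$ be the composition of the $\mu_j$ over the steps of phase $r$. By Lemma 3, $\sigma_r\in S_{X_r}$, and all the remaining $\mu_j$ are the identity. So $\pi=\sigma_m\circ\dots\circ\sigma_1$.

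Conversely, suppose that $\pi=\sigma_m\circ\dots\circ\sigma_1$ with $\sigma_r\in S_{X_r}$. Let $\mu_j=\sigma_r$ if the step from $j$ to $j+1$ is the pause of phase $r$, and let $\mu_j$ be the identity for all other steps.

The markers of $X_r$ coincide during the pause. Together with (b), this shows that the centers of $D_{j,i}$ and $D_{j+1,\mu_j(i)}$ are always at distance at most $2-\eta$. Starting from $D_{0,i}$ and following the $\mu_j$, we arrive at $D_{L,\pi(i)}=D_{0,i}$. By Lemma 2, the disks visited form a barrier. The $k$ barriers obtained in this way are disjoint because the $\mu_j$ are permutations.

The construction has polynomial size. Every coordinate is a multiple of $\eta/(2k)$, so the numerators and denominators are polynomially bounded. The problem is in NP, since $k$ disjoint essential rings can be verified with rational arithmetic. We have proved our main result.

**Theorem 1.** *Barrier packing for unit disks is strongly NP-complete. For every fixed $\varepsilon>0$, this remains true when $|s-t|=4$ and all centers lie within distance $\varepsilon$ of the boundary of a square.*

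### 3.2 Minimizing the Number of Disks

We now add $k$ expensive barriers to the instance. Fix an integer $p\ge2$ and put $\Lambda=(kL)^p$. For each $r\in[k]$, take the axis-parallel square with center $s$ and side $2(\Lambda+3r)$. Place unit disks along its boundary at spacing $1$, starting from a corner, and call these disks a *fence*.

A disk of a fence intersects no disk of another fence and no disk of $\mathcal D$. Move $t$ to $s+(\Lambda+3k+2,0)$. This does not affect Section 3.1, where we used only that $t$ is outside $Q$ and at distance at least $2$ from it.

Each fence is a barrier, so the new family contains $k$ disjoint barriers. Its number of disks is

$$n\le kL+8k(\Lambda+3k)\le 33k\Lambda\le(kL)^{p+1}.$$

If the word problem has a solution, there are $k$ disjoint barriers with $kL$ disks in total.

Otherwise, among any $k$ disjoint barriers, one contains an essential ring that lies in a fence. The polygon of this ring has winding number $0$ about $t$. It therefore winds around $s$, and meets both horizontal rays from $s$. All its points are at distance at least $\Lambda$ from $s$, so its length is at least $4\Lambda$. Its edges are shorter than $2$, so the ring has more than $2\Lambda$ disks.

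The ratio between the two cases exceeds $(kL)^{p-1}\ge n^{1-2/(p+1)}$. Since $p$ is an arbitrary constant, we obtain the following.

**Theorem 2.** *For every fixed $\gamma>0$, it is NP-hard to approximate minimum $k$-barrier for $n$ unit disks within a factor of $n^{1-\gamma}$.*

## 4 Shrinking a Barrier

In this section all disks have radius $5$; scaling by $1/5$ gives unit disks. Let $a_1,\dots,a_n$ be an instance of Partition with $n\ge2$, and set

$$A=\sum_i a_i,\qquad \lambda=\frac1{100nA^2},\qquad C=5nA\lambda .$$

Note that $C<1$. Let $g_1=-A$, $g_n=A$, and $g_i=0$ for all other $i$. For $i\in[n]$ and $\alpha\in\{-1,1\}$, define the *weights*

$$\ell_i^\alpha=5A+g_i+\alpha a_i,\qquad r_i^\alpha=5A-g_i-\alpha a_i .$$

They all lie between $3A$ and $7A$. The instance has three kinds of disks.

1. For $0\le j\le n$, the disk $V_j$ is centered at $(12j,0)$.
2. For $i\in[n]$ and $\alpha\in\{-1,1\}$, the disk $U_i^\alpha$ is centered at $(12i-6,\,8\alpha)+e_i^\alpha$, where
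$$e_i^\alpha=\lambda\Bigl(\tfrac56(r_i^\alpha-\ell_i^\alpha),\;-\tfrac58\,\alpha\,(\ell_i^\alpha+r_i^\alpha)\Bigr).$$
3. For $i\in[n]$, the *wall* $W_i$ has a disk centered at each integer point on the boundary of the rectangle
$$[-12i-12,\;12i-6]\times[-12i-12,\;12i+12],$$
except for the points $(12i-6,y)$ with $|y|\le8$.

We take $s=(-12,0)$ and $t=(12n+12,0)$. There are $O(n^2)$ disks, and the coordinates have polynomial bit length.

We have $|r_i^\alpha-\ell_i^\alpha|\le4A$ and $\ell_i^\alpha+r_i^\alpha=10A$. Hence $|e_i^\alpha|<8A\lambda\le1/50$.

Let $K_i=W_i\cup\{U_i^{-1},U_i^{1}\}$. Centers from different sets $K_i$ are more than $11$ apart. The centers of the $V_j$ are at least $12$ apart, and at least $\sqrt{117}>10$ from the centers of all wall disks. So two disks that are not in the same $K_i$ can intersect only if they form a *left pair* $\{V_{i-1},U_i^\alpha\}$ or a *right pair* $\{U_i^\alpha,V_i\}$. We give these pairs the weights $\ell_i^\alpha$ and $r_i^\alpha$, respectively.

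The *overlap* of a pair is $10$ minus the distance between its centers. As long as both radii remain positive, the pair becomes disjoint exactly when its two disks are shrunk by at least the overlap in total.

**Lemma 4.** *The overlap of a pair of weight $w$ is between $\lambda w-\lambda/(25n)$ and $\lambda w$.*

*Proof.* Let $\nu=(3/5,\,4\alpha/5)$ for a left pair, and $\nu=(-3/5,\,4\alpha/5)$ for a right pair. The centers differ by $10\nu+e_i^\alpha$, and $\langle\nu,e_i^\alpha\rangle=-\lambda w$.

The difference of the centers thus has component $x=10-\lambda w\ge9$ along $\nu$, and an orthogonal component of length $y<8A\lambda$. Its length is between $x$ and $x+y^2/(2x)$. Finally, $y^2/(2x)\le4A^2\lambda^2=\lambda/(25n)$. ∎

Suppose that $\sum_i\alpha_ia_i=0$. Shrink $V_j$ by

$$p_j=-2\lambda\sum_{i\le j}(g_i+\alpha_ia_i),$$

and shrink $U_i^{\alpha_i}$ by $\lambda\ell_i^{\alpha_i}-p_{i-1}$. Leave the other disks unchanged.

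We have $p_0=p_n=0$. Every partial sum of the $\alpha_ia_i$ has absolute value at most $A/2$, so $A\lambda\le p_j\le3A\lambda$ for $0<j<n$. Hence all the amounts are nonnegative. Their sum is $\lambda\sum_i\ell_i^{\alpha_i}=C$.

The left pair that contains $U_i^{\alpha_i}$ is shrunk by $\lambda\ell_i^{\alpha_i}$ in total, and the right pair by $\lambda\ell_i^{\alpha_i}-p_{i-1}+p_i=\lambda r_i^{\alpha_i}$. By Lemma 4, both pairs become disjoint.

In the new intersection graph, consecutive members of the sequence $V_0,K_1,V_1,\dots,K_n,V_n$ are joined by at most one edge, and other members are not joined. So every ring lies within a single $K_i$.

Consider an edge of its polygon that meets the horizontal axis. This edge is shorter than $10$, so it has an endpoint at distance less than $5$ from the axis. That endpoint lies on the left side of the rectangle, and its first coordinate is at most $-24$. The edge therefore misses the segment $st$. Thus no ring is essential, and by Lemma 1 the shrunken disks are not a barrier.

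Conversely, suppose that a total shrinkage of at most $C$ destroys the barrier. Since $C<1$, consecutive disks of a wall still intersect, and $U_i^{1}$ and $U_i^{-1}$ still intersect the two ends of $W_i$.

For $j\in\{i-1,i\}$, consider the closed polygon that runs from the center of $U_i^{1}$ along $W_i$ to the center of $U_i^{-1}$, and returns through the center of $V_j$. It crosses the segment $st$ exactly once. By Lemma 1 it is not the polygon of a ring of shrunken disks, so $V_j$ has become disjoint from $U_i^{1}$ or from $U_i^{-1}$. Hence for each $i$ there are signs $\alpha_i$ and $\beta_i$ such that the pairs

$$P_i=\{V_{i-1},U_i^{\alpha_i}\}\qquad\text{and}\qquad R_i=\{U_i^{\beta_i},V_i\}$$

have both become disjoint.

Call a set of these pairs a *matching* if no two of them share a disk. A matching has at most $n+1$ pairs. If its weight is $w$, then by Lemma 4 the total shrinkage is at least $\lambda w-(n+1)\lambda/(25n)>\lambda(w-1)$. The weights are integers and $C=5nA\lambda$, so every matching has weight at most $5nA$.

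If $\alpha_h\ne\beta_h$ for some $h$, then $P_1,\dots,P_h,R_h,\dots,R_n$ is a matching. Its weight is at least

$$5A(n+1)-\sum_{i\ne h}\bigl(|g_i|+a_i\bigr)-2a_h\;\ge\;5nA+A,$$

which is impossible. So $\alpha_i=\beta_i$ for all $i$.

The matchings $P_1,\dots,P_n$ and $R_1,\dots,R_n$ then have weights $5nA+\sum_i\alpha_ia_i$ and $5nA-\sum_i\alpha_ia_i$. Neither exceeds $5nA$, so $\sum_i\alpha_ia_i=0$. This completes the reduction.

**Theorem 3.** *Barrier shrinkage for unit disks and two points in the plane is NP-hard.*

## 5 Conclusions

Three barrier problems that are tractable in open belts are NP-hard in closed belts, already for unit disks.

Theorem 1 also holds for congruent parallel squares. Replace each disk of Section 3 by the inscribed open square whose diagonals are parallel to the axes. A barrier of squares is a barrier of the corresponding disks. In the other direction, all our movements are axis-parallel, so consecutive centers in the barriers that we constructed are at $\ell_1$-distance at most $2-\eta$, and their squares still intersect.

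The hardness in Theorem 3 is weak, and it does not exclude a fully polynomial approximation scheme. Theorem 1 does not exclude a polynomial time approximation scheme for the maximum number of disjoint barriers. Finally, our results do not settle the best-known question of this kind, the complexity of *barrier resilience* for unit disks, which asks for the fewest disks whose removal opens a passage [1, 4, 8].
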